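# A counting proof that the chordal distance of a generic loop is Morse

Claude

*Autonomous unpublished manuscript*

**Abstract.** Binnie, Sumray and Yim proved that, for an open and dense set of $C^k$ embedded loops ($k\ge2$), the squared distance between two points of the loop is Morse off the diagonal and has tame persistent homology. We give a short proof that uses no transversality theorem and no form of Sard's theorem. Among nearby trigonometric loops of bounded degree, take one with the largest number of nondegenerate critical chords. It has no degenerate critical chord, because an explicit perturbation would turn such a chord into one more nondegenerate one. We also give a short proof of their companion theorem for polygons.

## 1. The theorem

Let $S^1=\mathbb R/2\pi\mathbb Z$. Let $\mathrm{Emb}^k$ be the space of $C^k$ embeddings $S^1\to\mathbb R^d$ with the Whitney $C^k$ topology. Since $S^1$ is compact, this is the topology of uniform convergence of derivatives up to order $k$. The space $\mathrm{Emb}^k$ is open in $C^k(S^1,\mathbb R^d)$.

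The unordered pairs $\{s,t\}$ of points of $S^1$, which we call *chords*, form a compact Möbius band $\mathcal M$. Its boundary is given by $s=t$, and $(s,t)$ are local coordinates on its interior. For a loop $\gamma$ put
$$
f(s,t)=f_\gamma(s,t)=\tfrac12|\gamma(t)-\gamma(s)|^2,\qquad \mathcal M_a=\{f\le a\}\subset\mathcal M .
$$
Homology has coefficients in a fixed field.

**Theorem 1** ([BSY, Theorem 4.3]). *Let $k\ge2$, and let $\Xi\subset\mathrm{Emb}^k$ be the set of embeddings such that:*

- **(M1)** *every interior critical point of $f$ is nondegenerate;*
- **(M2)** *$f$ has finitely many interior critical points;*
- **(M3)** *$\partial\mathcal M$ is a deformation retract of $\mathcal M_a$ for all sufficiently small $a\ge0$.*

*Then $\Xi$ is open and dense in $\mathrm{Emb}^k$. For $\gamma\in\Xi$, the sublevel persistence modules of $f$ and of the chord length $\sqrt{2f}$ are pointwise finite dimensional and have finite diagrams.*

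### Previous work

The interior critical points of $f$ are the *double normals* of the loop. Takens and White [TW] studied double normals of smooth immersions by Morse theory. Cieliebak, Ekholm, Latschev and Ng [CELN, Lemma 7.10(a)] state (M1) for generic knots in $\mathbb R^3$, with a one-sentence appeal to a generic perturbation. In algebraic geometry, Di Rocco, Eklund and Gäfvert [DEG] proved that a general complete intersection has finitely many double normals.

The only proof of the full Theorem 1 that I know is in [BSY, §4.1]. It passes through twelve auxiliary statements. Near the boundary it uses Federer's theory of reach and an auxiliary function. For density it stratifies a degeneracy locus in the space of two-fold $2$-jets, computes the codimensions of the strata, and applies Damon's multijet transversality theorem.

A shorter standard route to density is parametric transversality. One builds a family of perturbations that controls the gradient at all chords, checks a submersion condition, and applies Sard's theorem to the projection from the resulting manifold of critical points.

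### What is new

Theorem 1 is due to [BSY]. The contribution here is the proof.

- **Density follows from an extremal argument** (§3), which replaces both transversality routes. We perturb in one direction, at one chord, and compute one $2\times2$ determinant. We never have to control the other critical points that the perturbation may create.
- **One inequality handles the boundary** (§2). It gives (M3), the implication (M1) ⇒ (M2), and openness.
- **The proof gives more.** Genericity holds within the trigonometric loops of degree at most $N$, for each $N\ge2$. A generic such loop has at most $18N^2$ double normals.

Using polynomial approximation and Bézout's theorem to bound the number of nondegenerate solutions is an old idea; see Milnor [M64] and Artin and Mazur [AM]. To my knowledge, maximising this number has not been used before to prove genericity for double normals. The passage from (M1)–(M3) to tameness (§4) is classical, and is included so that the $C^2$ case is fully covered.

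Besides the implicit function theorem, the density proof uses two textbook facts.

- **Fejér's theorem.** Trigonometric polynomials are dense in $C^k(S^1,\mathbb R^d)$. Indeed, the Fejér means of a continuous function converge uniformly, and taking Fejér means commutes with differentiation.
- **Bézout's inequality** [F, §5.3]. Two coprime polynomials in $\mathbb R[x,y]$ of degree at most $D$ have at most $D^2$ common zeros.

For Theorem 1, any bound depending only on $D$ would do, such as the one given by the two resultants.

## 2. Short chords and openness

With $v=\gamma(t)-\gamma(s)$, differentiation gives
$$
\nabla f=\begin{pmatrix}-\langle v,\gamma'(s)\rangle\\ \langle v,\gamma'(t)\rangle\end{pmatrix},\qquad
\operatorname{Hess}f=\begin{pmatrix}
|\gamma'(s)|^2-\langle v,\gamma''(s)\rangle&-\langle\gamma'(s),\gamma'(t)\rangle\\
-\langle\gamma'(s),\gamma'(t)\rangle&|\gamma'(t)|^2+\langle v,\gamma''(t)\rangle
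\end{pmatrix}. \tag{1}
$$

Let $\gamma\in\mathrm{Emb}^k$. Since $\gamma'$ is uniformly continuous and bounded away from zero, there is $\delta\in(0,\pi)$ such that
$$
\langle\gamma'(u),\gamma'(t)\rangle>0\qquad\text{whenever }|u-t|\le\delta . \tag{2}
$$
Hence
$$
\partial_tf(s,t)=\int_s^t\langle\gamma'(u),\gamma'(t)\rangle\,du>0\qquad\text{for }s<t\le s+\delta . \tag{3}
$$
Let $K\subset\mathcal M$ be the compact set of chords whose ends are at distance at least $\delta$ in $S^1$. The map $(s,r)\mapsto\{s,s+r\}$ identifies $S^1\times[0,\delta)$ with $\mathcal M\setminus K$. By (3), every interior critical point lies in $K$.

**(M3) always holds.** Since $\gamma$ is injective, $\min_Kf>0$. If $0\le a<\min_Kf$, then $\mathcal M_a$ misses $K$. By (3), the homotopy
$$
\{s,s+r\}\mapsto\{s,s+(1-\lambda)r\},\qquad 0\le\lambda\le1,
$$
does not increase $f$. So it is a deformation retraction of $\mathcal M_a$ onto $\partial\mathcal M$.

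**(M1) implies (M2).** The interior critical points form a closed subset of the compact set $K$. Under (M1) each is isolated, so there are finitely many.

Thus $\Xi$ is exactly the set of embeddings that satisfy (M1).

**$\Xi$ is open.** Given (2), condition (M1) is equivalent to
$$
|\nabla f|+|\det\operatorname{Hess}f|>0\quad\text{on }K. \tag{4}
$$
Both (2) and (4) are strict inequalities on compact sets, for continuous expressions in $\gamma,\gamma',\gamma''$. So they persist, with the same $\delta$, under $C^2$-small changes of $\gamma$.

## 3. Density

Let $V_N$ be the vector space of maps $S^1\to\mathbb R^d$ whose coordinates are trigonometric polynomials of degree at most $N$. Let $n(\gamma)$ be the number of *nondegenerate* interior critical points of $f_\gamma$. Degenerate ones, which may be infinite in number, are not counted.

**Lemma 2.** *If $\gamma\in V_N$, then $n(\gamma)\le18N^2$.*

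*Proof.* Let $Z$ be a nonempty finite set of nondegenerate critical points of $f$ on the torus $S^1\times S^1$. Each interior chord has two lifts to the torus, so it suffices to show $|Z|\le36N^2$.

After shifting the parameter of $\gamma$, we may assume that no point of $Z$ has a coordinate equal to $\pi$. Use the coordinates $x=\tan(s/2)$ and $y=\tan(t/2)$, so that
$$
\cos s=\frac{1-x^2}{1+x^2},\qquad \sin s=\frac{2x}{1+x^2},
$$
and likewise for $t$. By (1), $\partial_sf$ has trigonometric degree at most $2N$ in $s$ and at most $N$ in $t$, and symmetrically for $\partial_tf$. Therefore
$$
P=(1+x^2)^{2N}(1+y^2)^{N}\,\partial_sf,\qquad Q=(1+x^2)^{N}(1+y^2)^{2N}\,\partial_tf
$$
are polynomials in $x,y$ of degree at most $6N$. At each point of $Z$ they vanish and have independent differentials.

Let $G=\gcd(P,Q)$. At a zero of $G$, both $dP$ and $dQ$ are multiples of $dG$. So $G$ does not vanish on $Z$, and $Z$ consists of common zeros of the coprime polynomials $P/G$ and $Q/G$. Bézout's inequality gives $|Z|\le(6N)^2$. ∎

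**Proposition 3.** *Let $N\ge2$, and let $W$ be a nonempty open subset of $V_N$ consisting of embeddings. Then $W$ contains a loop satisfying* (M1).

*Proof.* By Lemma 2, we can choose $\gamma\in W$ with $n(\gamma)$ maximal. Suppose that $\{p,q\}$, with $p\ne q$, is a degenerate critical point of $f_\gamma$. Let $H$ be the Hessian at $(p,q)$, and put
$$
v=\gamma(q)-\gamma(p),\qquad h(u)=\bigl(1-\cos(u-p)\bigr)\bigl(1-\cos(u-q)\bigr),\qquad \gamma_\varepsilon=\gamma+\varepsilon hv .
$$
Since $h$ has degree $2$, we have $\gamma_\varepsilon\in W$ for small $\varepsilon$.

At both $p$ and $q$ we have $h=h'=0$ and $h''=1-\cos(p-q)$. By (1), the point $(p,q)$ is still critical for $f_{\gamma_\varepsilon}$, and its Hessian is
$$
H+\varepsilon c\begin{pmatrix}-1&0\\0&1\end{pmatrix},\qquad c=\bigl(1-\cos(p-q)\bigr)|v|^2>0 .
$$
The determinant is a quadratic polynomial in $\varepsilon$ with leading coefficient $-c^2\neq0$. So $\{p,q\}$ is nondegenerate for all small $\varepsilon\ne0$.

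By the implicit function theorem, each of the $n(\gamma)$ nondegenerate critical points of $f_\gamma$ continues to a nearby nondegenerate critical point of $f_{\gamma_\varepsilon}$. For small $\varepsilon$, these points are distinct from each other and from $\{p,q\}$. Hence $n(\gamma_\varepsilon)\ge n(\gamma)+1$, which contradicts maximality. ∎

Now let $U\subset\mathrm{Emb}^k$ be open and nonempty. By Fejér's theorem, $W=U\cap V_N$ is nonempty for some $N\ge2$, and it is open in $V_N$. By Proposition 3 and §2, it meets $\Xi$. **So $\Xi$ is dense.**

Proposition 3 and §2 also show that $\Xi\cap V_N$ is open and dense in $\mathrm{Emb}^k\cap V_N$ for every $N\ge2$. By Lemma 2, its members have at most $18N^2$ double normals.

## 4. Tameness

Fix $\gamma\in\Xi$. We need the usual deformation lemma (compare [M63, Remark 3.4]). The following proof works for $C^2$ functions.

**Lemma 4.** *If $0\le a<b$ and $(a,b]$ contains no critical value, then $\mathcal M_a$ is a deformation retract of $\mathcal M_b$.*

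*Proof.* Suppose first that $a>0$, and use the flat metric $ds^2+dt^2$. For $c\in(a,b]$, let $R_c:\mathcal M_b\to\mathcal M_c$ fix $\mathcal M_c$ and move every other point down to level $c$ along the $C^1$ vector field $-\nabla f/|\nabla f|^2$. Then $R_c(w)$ is continuous in $(c,w)$, and $R_b$ is the identity. It suffices to show that $R_c$ converges uniformly as $c\downarrow a$.

Let $m$ be the number of critical points at level $a$. Given $\rho>0$, surround them by open balls of radius $\rho$. On the rest of $f^{-1}[a,b]$ we have $|\nabla f|\ge\mu$ for some $\mu>0$. So the trajectory between $R_c(w)$ and $R_{c'}(w)$ has length at most $|c-c'|/\mu$ outside the balls. Whenever it reaches a ball, take a shortcut to its last point in that closed ball. Each ball is used at most once, so
$$
\operatorname{dist}\bigl(R_c(w),R_{c'}(w)\bigr)\le|c-c'|/\mu+2m\rho .
$$
Since $\rho$ is arbitrary, the convergence is uniform.

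If $a=0$, first retract to a small positive level and then apply (M3). ∎

By (M2) there are finitely many critical values $0=c_0<\dots<c_r$. Put $c_{r+1}=\infty$. By Lemma 4, the map $H_*(\mathcal M_a)\to H_*(\mathcal M_b)$ is an isomorphism whenever $c_i\le a\le b<c_{i+1}$. For $c_i<b<c_{i+1}$, the set $\mathcal M_b$ is a compact surface with boundary, so its homology is finite dimensional. For $a<0$, the set $\mathcal M_a$ is empty.

The persistence module is therefore given by a finite sequence of linear maps between finite-dimensional spaces. So it is pointwise finite dimensional and has a finite diagram. The function $\sqrt{2f}$ has the same sublevel sets, monotonically reindexed. This completes the proof of Theorem 1. ∎

## 5. The companion theorem for polygons

This section is independent of the preceding ones. The other principal result of [BSY] describes the critical chords of a polygon. Its proof there uses a nerve, Conley indices, and tables of 13 local configurations and 21 angle patterns. We replace the tables by one application of the Künneth formula.

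Let $C\subset\mathbb R^d$ be an embedded closed polygon with no two edges parallel, and identify $S^1$ with $C$. Let $\{x,y\}$ be a chord with $x\ne y$. Two unit directions leave $x$ along $C$. Call such a direction $u$ *acute* if $\langle u,y-x\rangle>0$.

The polygon *curves towards* the other end at $x$ if both directions are acute, and *curves away* if neither is. The chord has *index* $i\in\{0,1,2\}$ if $C$ curves towards at $i$ of its ends and away at the other $2-i$. All other chords have no index.

**Theorem 5** ([BSY, Theorem 5.14]). *For $a>0$ and all sufficiently small $\varepsilon>0$,*
$$
H_*(\mathcal M_a,\mathcal M_{a-\varepsilon})\cong\bigoplus_w\widetilde H_*(S^{i(w)}),
$$
*where $w$ runs over the chords in $f^{-1}(a)$ that have an index $i(w)$. For $a=0$, the relative homology is $H_*(S^1)$.*

Step 1 below is the usual argument behind the nerve theorem for convex sets; compare [BKRR]. The product in Step 3 is in the spirit of the splitting of Morse data in [GM], which Siersma [S] applies to the distance from a point to a polyhedron. No result from these works is assumed.

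*Proof.* For $a=0$ the pair is $(\partial\mathcal M,\emptyset)$, so assume $a>0$.

Call the vertices and closed edges of $C$ its *faces*. Divide $\mathcal M$ into closed cells given by products of two faces. For an edge $e$, the square $e\times e$ is folded into a triangle, whose side on $\partial\mathcal M$ counts as one more cell. The cells are convex polytopes glued affinely, and $f$ is convex on each.

For each cell $\sigma$, let $m(\sigma)=\min_\sigma f$, attained at a point $p_\sigma$. The barycentric subdivision of $\mathcal M$ has a vertex $b_\sigma$ for each cell, and a simplex for each chain of cells. Let $B_a$ be the full subcomplex on the vertices $b_\sigma$ with $m(\sigma)\le a$.

*Step 1: replace $\mathcal M_a$ by $B_a$.* Define $g:\mathcal M\to\mathcal M$ by $g(b_\sigma)=p_\sigma$, extended affinely over each simplex. It maps each closed cell into itself. By convexity, $g(B_a)\subset\mathcal M_a$.

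Let $L$ be the union of the cells with $m>a$. It misses $\mathcal M_a$, and it is the full subcomplex on the vertices outside $B_a$. Deleting the barycentric coordinates of those vertices and renormalising gives a retraction $r:\mathcal M\setminus L\to B_a$, which also preserves closed cells. We compare $g$ and $r$ using straight segments inside cells.

- For $w\in\mathcal M_a$, the segment from $w$ to $g(r(w))$ stays in $\mathcal M_a$ by convexity. So $gr\simeq\mathrm{id}$.
- For $w\in B_a$, the segment from $w$ to $g(w)$ avoids $L$: its endpoint $g(w)$ lies in $\mathcal M_a$, and the rest lies in the open cell containing $w$. Applying $r$ to this segment gives $rg\simeq\mathrm{id}$.

Thus $g:B_a\to\mathcal M_a$ is a homotopy equivalence at every level. Since $g$ does not depend on the level, the five lemma gives
$$
H_*(\mathcal M_a,\mathcal M_{a-\varepsilon})\cong H_*(B_a,B_{a-\varepsilon}).
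$$

*Step 2: localise.* Take $\varepsilon$ so small that no $m(\sigma)$ lies in $(a-\varepsilon,a)$. A simplex of $B_a$ not in $B_{a-\varepsilon}$ is then a chain whose smallest cell $\sigma$ has $m(\sigma)=a$. Since $a>0$, this cell is a product of two disjoint faces. As no two edges are parallel, the affine map $(x,y)\mapsto y-x$ is injective on $\sigma$. So $f$ is strictly convex on $\sigma$, and $\sigma$ contains exactly one point of $f^{-1}(a)$.

For $w\in f^{-1}(a)$, let $D_w\subset B_a$ be the complex of chains of cells containing $w$. We have shown that each simplex of $B_a$ not in $B_{a-\varepsilon}$ lies in exactly one $D_w$. The relative simplicial chain complex therefore splits, and
$$
H_*(B_a,B_{a-\varepsilon})\cong\bigoplus_{w\in f^{-1}(a)}H_*(D_w,\,D_w\cap B_{a-\varepsilon}).
$$

*Step 3: each local pair is a product.* Let $w=\{x,y\}$. Let $I_x$ be the complex of chains of faces of $C$ containing $x$. If $x$ lies inside an edge, then $I_x$ is a point. If $x$ is a vertex, then $I_x$ is an interval whose ends stand for the two edges at $x$. Let $J_x\subset I_x$ consist of the points standing for edges along which an acute direction leaves $x$. Define $I_y$ and $J_y$ in the same way.

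The cells containing $w$ correspond, as a poset, to pairs consisting of a face containing $x$ and a face containing $y$. Near $w$, each cell is the product of its two faces. Hence $D_w\cong I_x\times I_y$.

If $x$ and $y$ move with velocities $u$ and $u'$, the derivative of $f$ is
$$
-\langle u,y-x\rangle-\langle u',x-y\rangle .
$$
By convexity, a cell containing $w$ has $m<a$ exactly when this derivative is negative for some direction into the cell. Either velocity may be zero, so this happens exactly when the first face of the cell belongs to $J_x$ or the second belongs to $J_y$. Therefore
$$
(D_w,\,D_w\cap B_{a-\varepsilon})\cong\bigl(I_x\times I_y,\ (J_x\times I_y)\cup(I_x\times J_y)\bigr).
$$
By the Künneth formula, this pair has homology $H_*(I_x,J_x)\otimes H_*(I_y,J_y)$.

The space $I_x$ is contractible. The set $J_x$ has one point for each acute direction at $x$, since inside an edge the two directions are opposite and at most one is acute. So $H_*(I_x,J_x)$ is one-dimensional in degree $0$ if $C$ curves away at $x$, one-dimensional in degree $1$ if $C$ curves towards, and zero otherwise. The same holds at $y$, and the theorem follows. ∎
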